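\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\calo}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\PP}{\mathbb P}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ad}{\mathrm{ad}}

\title{Sommese--Kaledin vanishing in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

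\begin{document}
\maketitle

\section*{Introduction}

Let $X$ be a smooth variety of dimension $n$ over an algebraically
closed field $k$, let $\pi:X\to Y$ be a projective map, and put
$\delta=\dim X\times_YX$. In characteristic $0$, D.~Kaledin \cite{K}
proved that
\begin{equation}\label{van}
R^i\pi_*\Omega^j_X=0\qquad\text{for } i+j>\delta.
\end{equation}
For compact $Y$ this goes back to A.~Sommese \cite{S}; see also
\cite{EV} and \cite[Remark 2.1.9]{dCM}. In characteristic $p>0$ the
statement fails already for fourfolds. Kaledin observes that, for
liftable varieties, the method of Deligne and Illusie could take the
place of Hodge theory in his proof, but that resolution of
singularities appears to be indispensable. Spreading out gives
\eqref{van} for the reductions of a given map at almost all primes,
with no control over the exceptions.

In this paper we prove \eqref{van} in characteristic $p$, without
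resolution of singularities, for maps that lift to the Witt vectors
$W=W(k)$ and satisfy
$$
n\le 2p+1
$$
(Theorem~\ref{main}). In dimension $n\le5$ no prime is excluded. The
dimension may also be arbitrary if the fibers of $\pi$ have dimension
at most $p$. In several cases the map itself need not be assumed to
lift. For example, if $Y$ is projective, it suffices to lift $X$
together with the pullback of an ample line bundle. In the same range
of dimensions, $\delta$ is \emph{equal} to the largest value of $i+j$
for which $R^i\pi_*\Omega^j_X\ne0$. This gives one answer to the
question, raised in \cite{K}, of what the fibered product signifies.

The closest results in characteristic $p$ known to us concern
$\Omega^j_X$ twisted by an ample line bundle. They are the theorem of
Deligne, Illusie and Raynaud \cite{DI} for $n\le p$, and its versions
under splitting hypotheses due to Petrov \cite{P} and
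Ishizuka--Yoshikawa \cite{IY}. Their proofs descend along Frobenius
from Serre vanishing, and for the untwisted sheaves in \eqref{van}
such a descent has no starting point. In mixed characteristic, Bhatt
\cite{Bh} proved vanishing theorems for semiample bundles up to finite
covers.

Our proof has three steps. We first stratify the rigid generic fiber
and show that its $\calo^+/p$-cohomology is almost zero above degree
$\delta$. The ample case, Lemma~\ref{almost}(i), is a form of Bhatt's
almost Kodaira vanishing (see \cite[Theorem 2.1.1]{LP}); we include a
proof. It follows that the prismatic cohomology modulo $p$ is torsion
in these degrees. We then bound the torsion by means of the Nygaard
filtration, in the manner of Li--Liu \cite{LL} and Gabber--Li
\cite{GL}, using the dimension of the fibers to shorten the range of
weights. What survives is killed by a nilpotence property of the
inverse Cartier operator.

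As applications we obtain \eqref{van} for smooth schemes over $W$,
and Sommese's global theorem in characteristic $p\ge n$. We also show
that the central fiber of a conical symplectic resolution has no
$p$-torsion in its cohomology if $p\ge n/2$ is a prime of good
reduction. This is a step towards \cite[Conjecture 3.4]{K}.

Two matters are not settled here. One would like to assume only that
$X$ lifts to $W_2(k)$. We prove this when $-K_X$ is $\pi$-ample and
the fibers have dimension at most $p$ (Corollary~\ref{fano}), but not
in general. We also do not prove that the bound $2p+1$ is optimal,
although it is the exact counterpart of the bound in \cite{DI}
(Remark~\ref{range}).

\section{Statements and preliminaries.}

From now on $k$ is algebraically closed of characteristic $p>0$, $X$
is smooth over $k$ of pure dimension $n$, and $\pi:X\to Y$ is a
projective map to a separated $k$-scheme of finite type. We write
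$\delta=\dim X\times_YX$, and we denote by $d$ the largest dimension
of a fiber of $\pi$.

\begin{defn}
Let $S=\Spec W\langle y_1,\dots,y_b\rangle$, $b\ge0$, be the spectrum
of a $p$-adically completed polynomial ring. A \emph{model} consists
of a projective $S$-scheme $\X$ flat over $W$, a map
$\bar\pi:\X_k\to\bar Y$ of projective $S_k$-schemes, and a line bundle
$L$ on $\X$ such that $L|_{\X_k}\cong\bar\pi^*M$ for an ample $M$ on
$\bar Y$. The map $\pi$ is \emph{liftable} if, Zariski locally on $Y$,
it has the form $\bar\pi^{-1}(Y')\to Y'\to Y$ for some model, an open
subset $Y'\subset\bar Y$ and a finite map $Y'\to Y$.
\end{defn}

\begin{theorem}\label{main}
If $\pi$ is liftable, then
$$
R^i\pi_*\Omega^j_X=0\qquad\text{for } i+j>\max(\delta,\,n+d-p).
$$
If in addition $n\le2p+1$ or $d\le p$, then
$$
\max\{\,i+j \mid R^i\pi_*\Omega^j_X\ne0\,\}=\dim X\times_YX.
$$
\end{theorem}

Let us first describe some liftable maps.

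\begin{lemma}\label{examples}
The map $\pi$ is liftable in each of the following cases.
\begin{enumerate}
\item[(i)] It is the special fiber of a projective map $\X\to\Y$ of
$W$-schemes of finite type, with $\X$ flat over $W$.
\item[(ii)] $Y$ is projective, and for some ample $M$ on $Y$ the pair
$(X,\pi^*M)$ lifts to a flat projective $W$-scheme with a line bundle.
\item[(iii)] $X$ lifts to a flat formal $W$-scheme $\fX$ together with
a $\pi$-ample line bundle, and $R^1\pi_*\calo_X$ has finite support.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), embed $\Y$ locally into $\mathbb A^b_W$, change the base to
$S$, and take $L$ trivial. In (ii), take $b=0$. In (iii) we may assume
$Y$ affine. The $W$-module $H^1(\fX,\calo)$ is derived $p$-complete,
and its quotient by $p$ embeds into the finite-dimensional space
$H^1(X,\calo)$. So it is finitely generated, and the image of
$H^0(\fX,\calo)$ has finite codimension in $R=H^0(X,\calo)$. By the
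Artin--Tate lemma, $R$ is finite over the subring generated by finitely
many liftable functions. Their lifts give a proper map from $\fX$ to the
formal completion of $S$, which is projective by Grothendieck's
existence theorem. Take $\bar Y=\Spec R$ and $L$ trivial.
\end{proof}

Next we interpret the number $\delta$. For an integral closed subscheme
$Z\subset X$, let $e(Z)$ be the dimension of the generic fiber of
$Z\to\pi(Z)$, and let $Y_e\subset Y$ be the closed set over which the
fibers of $\pi$ have dimension at least $e$. Counting dimensions gives
\begin{equation}\label{delta}
\delta=\max_{Y_e\ne\emptyset}\,(\dim Y_e+2e)=\max_Z\,(\dim Z+e(Z)).
\end{equation}
In particular $\delta\ge n$ and $\delta\ge2d$, and $\delta$ does not
change if $\pi$ is followed by a finite map. The following lemma needs
no lifting and is also valid in characteristic $0$.

\begin{lemma}\label{nonvan}
There exist $i,j$ with $i+j=\delta$ and $R^i\pi_*\Omega^j_X\ne0$.
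\end{lemma}

\begin{proof}
Choose $Z$ realizing the maximum in \eqref{delta}. Put $r=\dim Z$ and
$e=e(Z)$, and let $\eta$ be the generic point of $\pi(Z)$. By
maximality $\dim X_\eta=e$. Hence the functor $(R^e\pi_*-)_\eta$ is
right exact on coherent sheaves, and it kills those whose support meets
$X_\eta$ in dimension less than $e$. Let $\rho:\tilde Z\to Z$ be the
normalization. The dualizing sheaf $\omega$ of $\tilde Z$ is the
reflexive hull of $\Omega^r_{\tilde Z}$, so there is a map
$\Omega^r_X\to\rho_*\omega$ which is surjective at the generic point of
$Z$. Therefore $(R^e\pi_*\Omega^r_X)_\eta$ surjects onto
$H^e(\tilde Z_\eta,\omega)$. This group is nonzero, since $\omega$
restricts to the dualizing sheaf of the $e$-dimensional projective
variety $\tilde Z_\eta$.
\end{proof}

\begin{remark}\label{range}
Let $A_1,\dots,A_r$ be ample line bundles on a smooth projective
variety $Z$ of dimension $r$, and let $A=\bigotimes A_l$. Let $X$ be
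the total space of $\bigoplus A_l^{-1}$, and let $\pi$ contract the
zero section. Then $n=\delta=2r$. Choose a nonzero group
$H^i(Z,\Omega^j_Z\otimes A)$ with $i+j$ maximal. The relative cotangent
sequence of $X/Z$ shows that it is a quotient of the part of weight
$(1,\dots,1)$ in $H^i(X,\Omega_X^{j+r})$. Thus \eqref{van} for $\pi$
implies Akizuki--Nakano vanishing for $A$. Our condition $n\le2p+1$
becomes $r\le p$, which is the range of \cite{DI}. The construction
also shows that some lifting hypothesis is needed: apply it to
Raynaud's surface \cite{R}, after passing to a Bloch--Gieseker cover
of degree prime to $p$ on which the offending ample bundle becomes a
proper power.
\end{remark}

We now turn to $p$-adic nearby cycles. Let $C$ be a completed algebraic
closure of $W[1/p]$. For rational $c>0$, the symbol $p^c$ stands for
any element of $\calo_C$ of that valuation. A module is \emph{almost
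zero} if it is killed by every $p^c$.

Let $Z$ be a projective $S$-scheme flat over $W$. Denote by $Z^\ad$
the adic generic fiber over $C$ of its $p$-adic completion, and by
$\nu$ the projection from the \'etale site of $Z^\ad$ to the Zariski
site of $Z_k$. If $Z$ is integral, then $Z_k$ and $Z^\ad$ have the same
pure dimension. This dimension is a birational invariant, and it drops
on proper closed subschemes flat over $W$. Put
$\Psi(Z)=R\nu_*(\calo^+/p)$, a complex on $Z\otimes\calo_C/p$. We use
the following theorem of Zavyalov \cite[\S1.2]{Z}:
\begin{quote}
\emph{The sheaves $\mathcal H^q\Psi(Z)$ are quasi-coherent and almost
coherent, and they are almost zero for $q>\dim Z_k$.}
\end{quote}
On an almost coherent sheaf, multiplication by any $p^c$ factors
through a finitely presented sheaf (see \cite{Z}), and a finitely
presented sheaf descends to a finite extension of $W$. So Serre
vanishing holds for almost coherent sheaves up to $p^c$-torsion, for
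each fixed $c$.

Let $U\subset Z[1/p]$ be open, let $\iota:U^\ad\to Z^\ad$ be its
preimage, and let $Z_2\subset Z$ be the closure of $Z[1/p]\setminus U$.
Put $\Psi(Z,U)=R\nu_*\iota_!(\calo^+/p)$. The sheaf $\calo^+/p$
restricts to $\calo^+/p$ on closed subspaces, so there is an exact
triangle
\begin{equation}\label{tri}
\Psi(Z,U)\to\Psi(Z)\to\Psi(Z_2).
\end{equation}
If $Z$ is integral and $U\ne\emptyset$, it follows that Zavyalov's
theorem holds for $\Psi(Z,U)$ as well.

\begin{lemma}\label{almost}
Let $Z$ be integral, $U\ne\emptyset$ and $r=\dim Z_k$. Let
$O\subset Z_k$ be an open subset which is projective over an affine
$k$-scheme, and let $A$ be a line bundle on $Z$. Assume either that
\begin{enumerate}
\item[(i)] $A$ is ample on $O$, or that
\item[(ii)] there is an effective Cartier divisor $D\subset Z$ disjoint
from $U$ such that $A^l(-D)$ is ample on $O$ for all $l\gg0$.
\end{enumerate}
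Then $H^m(O,\Psi(Z,U)\otimes A)$ is almost zero for $m>r$.
\end{lemma}

\begin{proof}
For an invertible $\calo^+$-module $\A$ on the \'etale site of $U^\ad$
and a rational $0<c\le1$, put
$$
H^m(\A,c)=H^m\bigl(O,R\nu_*\iota_!(\A/p^c)\bigr).
$$
We have to study $H^m(A,1)$, where $A$ also denotes the induced
$\calo^+$-module. The $p$-th power map
$\calo^+/p^{c/p}\to\calo^+/p^c$ is an isomorphism of \'etale sheaves,
because the stalks are quotients of valuation rings with algebraically
closed fraction fields. It gives Frobenius-semilinear isomorphisms
$H^m(\A,c/p)\cong H^m(\A^p,c)$. Filtering $\A/p$ by the powers of
$p^c$, we deduce:
\begin{quote}
$(*)$\quad if $H^m(\A^{p^s},1)$ is almost zero, then so are
$H^m(\A,p^{-s})$ and $H^m(\A,1)$.
\end{quote}

We prove (i) for all $A$ at once, by descending induction on $m$. The
claim is clear for $m>2r$. Let $m>r$ and $H=H^m(A,1)$. By Zavyalov's
theorem and Serre vanishing, $H^m(A^{p^s},1)$ is killed by $p^{1/2}$
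for $s\gg0$. Thus $H^m(A,c)$ is killed by $p^{c/2}$, where $c=p^{-s}$.
Consider the exact sequences
$$
H^m(A,1-c)\xrightarrow{\,p^c\,}H\to H^m(A,c),\qquad
H\to H^m(A,1-c)\to H^{m+1}(A,c).
$$
The last group is almost zero by induction and $(*)$. Hence
$p^{2c/3}H\subset p^cH$. Since $pH=0$, this forces $p^{2c/3}H=0$. Now
let $s\to\infty$.

For (ii), let $\sigma$ be a local equation of $D$. On $U^\ad$ it has
$p^s$-th roots \'etale locally, and they generate a well-defined
invertible ideal $\J_s\subset\calo^+$. These ideals increase with $s$.
At any point of $U^\ad$ we have $|\sigma|\ge|p|^l$ for some $l$, so
their union contains every $p^c$. Cohomology of quasi-compact
quasi-separated spaces commutes with filtered colimits. Therefore
$$
\varinjlim_s H^m(A\otimes\J_s,1)\to H^m(A,1)
$$
has almost zero kernel and cokernel. But $(A\otimes\J_s)^{p^s}$ is
induced by $A^{p^s}(-D)$. By (i) and $(*)$, the terms of the colimit
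are almost zero for $s\gg0$.
\end{proof}

Finally we recall what we need about prismatic cohomology. Let $\fX$
be a smooth formal $W$-scheme with special fiber $X$. Consider its
prismatic complex relative to the prism $(W[[u]],(u-p))$, where
$\varphi(u)=u^p$. Let $\K$ be the derived reduction of this complex
modulo $p$, and let
$$
\dots\to\N^1\to\N^0=\varphi^*\K
$$
be the reduction of the Nygaard filtration. These are derived
$u$-complete complexes of Zariski sheaves of $k[[u]]$-modules on $X$.
By \cite[Theorems 1.8 and 15.3]{BS} and \cite[\S5.2]{BL}, they have the
following properties. All quotients of complexes are derived.
\begin{enumerate}
\item[(P1)] $\N^0/u\cong\Omega^\bullet_X$.
\item[(P2)] The cone of $\N^{i+1}\to\N^i$ has cohomology sheaves
$\Omega^q_X$ in degrees $0\le q\le i$, and no others.
\item[(P3)] There are exact triangles
$\N^i\xrightarrow{\theta}\N^{i+1}\to\Omega_X^{\ge i+1}$. The second map
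is compatible with (P1), and $\theta$ followed by $\N^{i+1}\to\N^i$ is
multiplication by $u$.
\item[(P4)] The divided Frobenius is an isomorphism $\N^n\cong\K$.
\end{enumerate}
Let $t=p^\flat\in\calo_{C^\flat}$. Let $P=R\nu_*\mathbb A_{\inf}$ be
the pushforward from the pro-\'etale site of the generic fiber of $\fX$
over $C$, and let $A\Omega=L\eta_\mu P$ be the complex of \cite{BMS}.
The element $\mu\in W(\calo_{C^\flat})$ is nonzero modulo $p$, and
$P/(p,[t])\cong R\nu_*(\calo^+/p)$. By \cite[Theorem 17.2]{BS} and
\cite[Lemma 6.9]{BMS} we have:
\begin{enumerate}
\item[(P5)] $A\Omega/(p,[t]^l)\cong(\N^0/u^l)\otimes_{k[[u]]}
\calo_{C^\flat}$ for all $l\ge1$, where $u\mapsto t$.
\item[(P6)] For every $b\ge0$, multiplication by $\mu^b$ on
$\tau^{\le b}A\Omega$ factors through $\tau^{\le b}P$.
\end{enumerate}

\section{Proofs.}

The vanishing in Theorem~\ref{main} is local on $Y$ and is unaffected
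by finite maps. So we fix a model, which we may take to be reduced, and
we assume that $X=\bar\pi^{-1}(Y)$, where $Y\subset\bar Y$ is the
affine open set on which a section of a positive power of $M$ does not
vanish. Shrinking $Y$ can only lower $\delta$ and $d$. Coherent sheaves
on $X$ now have no cohomology above degree $d$, so $H^d(X,-)$ is right
exact. Let $\fX$ be the open formal subscheme of the completion of $\X$
with special fiber $X$. It is smooth over $W$.

We start with a relative form of Kodaira's lemma.

\begin{lemma}\label{kodaira}
Let $Z\subset\X$ be an integral closed subscheme, flat over $W$, such
that $Z_k$ meets $X$, and put $r=\dim Z_k$. Then there exist an integer
$e\le\delta-r$, a projective birational map $g:Z'\to Z$ with $Z'$
integral, an $S$-map $h:Z'\to\PP^e_S$, and an effective Cartier divisor
$D\subset Z'$, such that $g^*L^l(-D)$ is $h$-ample for all $l\gg0$.
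\end{lemma}

\begin{proof}
Let $z$ be a general closed point of a component of $Z_k\cap X$, and
let $e_0$ be the dimension at $z$ of the fiber of $\bar\pi|_{Z_k}$
through $z$. By \eqref{delta}, $r+e_0\le\delta$. Let $T\subset S$ be
the image of $Z$, let $\eta$ be its generic point, and put
$f=\dim Z_\eta$ and $e=\min(e_0,f)$.

Ampleness on a projective $S$-scheme can be tested on the special
fiber, where $L$ is semiample. Hence on any projective $Z$-scheme, the
product of an ample bundle with the pullback of $L^l$, $l\ge0$, is
ample. In particular $L$ is nef on all fibers over $S$. Let $H$ be very
ample on $Z$. We claim that
\begin{equation}\label{pos}
(L^{f-e}\cdot H^e\cdot Z_\eta)>0.
\end{equation}
This is clear if $e=f$, so let $e=e_0$. Choose a discrete valuation
ring $R$ that dominates $\calo_{Z,z}$ and has the same fraction field.
The schematic closure of the generic fiber in $Z\times_T\Spec R$ is
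flat over $R$ and contains the tautological section. So its closed
fiber $G$ has pure dimension $f$, and it has a component $G_1$ through
$z$. The fiber of $\bar\pi|_{G_1}$ has dimension at most $e$ at $z$,
whence $\dim\bar\pi(G_1)\ge f-e$. Since $L$ is the pullback of an ample
bundle under $\bar\pi$, we get $(L^{f-e}\cdot H^e\cdot G_1)>0$. The
other components of $G$ contribute non-negatively, and \eqref{pos}
follows by flatness.

Choose $e+1$ general sections of $H$ on $Z_\eta$. They define a
rational map from $Z$ to $\PP^e_S$. Let $Z'$ be the closure of its
graph, with projections $g$ and $h$. The generic fiber of
$Z'\to\PP^e_T$ is an integral variety of dimension $f-e$, and the top
self-intersection of $L$ on it equals \eqref{pos}. Thus $L$ is nef and
big on this fiber. Let $H'$ be ample on $Z'$. By Kodaira's lemma,
$h_*(g^*L^{l_0}\otimes H'^{-1})\ne0$ for some $l_0>0$. Therefore
$g^*L^{l_0}\otimes H'^{-1}\otimes h^*\calo(l_1)$ has a nonzero section
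for some $l_1$. Let $D$ be its divisor. For $l\ge l_0$ the bundle
$$
g^*L^l(-D)\cong g^*L^{l-l_0}\otimes H'\otimes h^*\calo(-l_1)
$$
is $h$-ample.
\end{proof}

\begin{prop}\label{artin}
The group $H^m(X,\Psi(\X))$ is almost zero for $m>\delta$.
\end{prop}

\begin{proof}
We prove the same for $\Psi(Z)$, for every reduced closed subscheme
$Z\subset\X$ flat over $W$, by Noetherian induction. We may assume that
the special fiber of some component $Z_1$ of $Z$ meets $X$. Apply
Lemma~\ref{kodaira} to $Z_1$. Choose a nonempty open set
$U\subset Z_1[1/p]$ that misses the other components of $Z$, over which
$g$ is an isomorphism, and whose preimage $U'$ misses $D$. Then
$\Psi(Z,U)=\Psi(Z_1,U)$. By \eqref{tri} and induction it suffices to
treat this complex.

Let $l\ge1$. Lemma~\ref{almost}(ii) applies to $g^*L^l$ and to the
preimage in $Z'_k$ of any intersection of standard affine charts of
$\PP^e_S$. There are $e+1$ charts, so the \v Cech spectral sequence
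shows that
$$
H^m(Z'_k,\Psi(Z',U')\otimes g^*L^l)
$$
is almost zero for $m>r+e$, and in particular for $m>\delta$.

We have $Rg_*\Psi(Z',U')=\Psi(Z_1,U)$. Indeed, on the adic generic
fibers the stalks of higher direct images under $g$ are computed on the
fibers \cite[Proposition 2.6.1]{H}. Over $U$ the map $g$ is an
isomorphism, and on the remaining fibers our sheaf is zero. Therefore
$H^m(\X_k,\Psi(Z_1,U)\otimes L^l)$ is almost zero for all $l\ge1$ and
$m>\delta$. Finally, $X$ is the non-vanishing locus of a section of a
positive power of $L|_{\X_k}$, and $\Psi(Z_1,U)$ has quasi-coherent
cohomology sheaves. So $H^m(X,\Psi(Z_1,U))$ is a filtered colimit of
these almost zero groups.
\end{proof}

\begin{lemma}\label{torsion}
For $m>\delta$, the module $H=H^m(X,\N^0)$ is killed by a power of $u$.
\end{lemma}

\begin{proof}
The complex $P/(p,[t]^l)$ is an iterated extension of copies of
$\Psi(\X)|_X$. By Proposition~\ref{artin}, its $m$-th cohomology on $X$
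is almost zero, hence killed by $t$. Take $b=m+2$. Applying
$\tau^{\le b}$ to $P$ or to $A\Omega$ does not change the $m$-th
cohomology of their reductions modulo $(p,[t]^l)$. So by (P6),
$H^m(X,A\Omega/(p,[t]^l))$ is killed by $t\mu^b$, and therefore by a
power $t^c$ that does not depend on $l$. By (P5) and faithful flatness,
$u^c$ kills $H^m(X,\N^0/u^l)$ and its submodule $H/u^lH$. Taking
$l=c+1$ gives $u^cH=u^{c+1}H$. The module $u^cH$ is derived
$u$-complete, so it is zero.
\end{proof}

The next lemma converts this qualitative statement into a precise one.

\begin{lemma}\label{hodge}
Let $\max(\delta,n+d-p)<m\le n+d$, and put $a=m-d$. Assume that
$H^q_{DR}(X)=0$ for $q>m$. Then the map
$H^m(X,\Omega_X^{\ge a+1})\to H^m_{DR}(X)$ is zero.
\end{lemma}

\begin{proof}
Put $w=n-a$, so that $0\le w\le p-1$. The claim is trivial for $w=0$,
so let $w\ge1$. By (P1) and completeness, $H^q(X,\N^0)=0$ for $q>m$.
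By (P2), the cone of $\N^a\to\N^0$ has no cohomology on $X$ above
degree $a-1+d=m-1$. Hence $H^m(X,\N^a)\to H^m(X,\N^0)$ is surjective
and $H^{m+1}(X,\N^a)=0$. By (P3), the map
\begin{equation}\label{surj}
H^m(X,\N^{a+1})\to H^m(X,\Omega_X^{\ge a+1})
\end{equation}
is then surjective as well.

Put $\fM=H^m(X,\K)$. Since $\varphi$ is finite and faithfully flat,
$H^m(X,\N^0)=\varphi^*\fM$, and Lemma~\ref{torsion} shows that
$u^\alpha\fM=0$ for some $\alpha\ge0$. Take the least such $\alpha$.
Then the least power of $u$ that kills $\varphi^*\fM$ is
$u^{p\alpha}$. For $i\le n$, the map $\N^i\to\N^0$ multiplied by
$u^{n-i}$ factors through $\N^n\cong\K$, by (P3) and (P4). Therefore
\begin{equation}\label{kill}
u^{n-i+\alpha}\ \text{ kills the image of }\ H^m(X,\N^i)\to\varphi^*\fM.
\end{equation}
For $i=a$ this gives $p\alpha\le w+\alpha$, so $\alpha\le1$. Thus
$u\fM=0$, and $\varphi^*\fM$ is a free module over $k[u]/u^p$. For
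$i=a+1$, \eqref{kill} shows that the image of $H^m(X,\N^{a+1})$ is
killed by $u^w$. Since $w\le p-1$, this image lies in
$u\,\varphi^*\fM$, and so it maps to zero in $H^m_{DR}(X)$. We conclude
by the surjectivity of \eqref{surj}.
\end{proof}

It remains to deal with the lowest weight $a$. Put $\B_0=0$ and
$\B_1=d\Omega^{a-1}_X$, and let $\gamma:\Omega^a_X\to\Omega^a_X/\B_1$
be the inverse Cartier operator. As usual, define subsheaves
$\B_s\subset\Omega^a_X$ by $\B_{s+1}/\B_1=\gamma(\B_s)$. The sheaf
$\B_s$ is a coherent subsheaf of $F^s_*\Omega^a_X$, where $F$ is the
absolute Frobenius map. The operator $\gamma$ induces maps
$\Omega^a_X/\B_s\to\Omega^a_X/\B_{s+1}$. Its iterates
$\gamma^s:\Omega^a_X\to\Omega^a_X/\B_s$ are given by
$$
\gamma^s(g\,dx_1\wedge\dots\wedge dx_a)=
g^q(x_1\cdots x_a)^{q-1}dx_1\wedge\dots\wedge dx_a,\qquad q=p^s.
$$

\begin{lemma}\label{cartier}
Assume that $a+d>\delta$, and put $V=H^d(X,\Omega^a_X)$. If
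$\gamma:V\to H^d(X,\Omega^a_X/\B_1)$ is injective, then $V=0$.
\end{lemma}

\begin{proof}
Let $V_s\subset V$ be the image of $H^d(X,\B_s)$. By right exactness,
$H^d(X,\Omega^a_X/\B_s)=V/V_s$ and $\gamma(V_s)=V_{s+1}/V_1$. Since
$\gamma:V\to V/V_1$ is injective, so are all the maps
$V/V_s\to V/V_{s+1}$. Hence $\gamma^s:V\to V/V_s$ is injective for
every $s$. We will show that it is zero for $s\gg0$.

The finite $\calo(Y)$-module $V$ is supported on $Y_d$. Let $J$ be its
annihilator, and let $E\subset X$ be the subscheme defined by
$J\calo_X$. By \eqref{delta},
$$
\dim E\le\dim Y_d+d\le\delta-d<a.
$$
Let $x_1,\dots,x_a$ be functions on an affine open subset of $X$. They
are algebraically dependent on $E$, so $Q(x)\in J\calo_X$ for some
nonzero polynomial $Q$. Choose a monomial $x^\beta$ that occurs in $Q$,
and scale $Q$ so that its coefficient is $1$. Let $q=p^s>\deg Q$. On
$\mathbb A^a$, a monomial $a$-form lies in $\B_s$ unless all its
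exponents are congruent to $-1$ modulo $q$. Writing
$dx=dx_1\wedge\dots\wedge dx_a$, we get
$$
(x_1\cdots x_a)^{q-1}dx\equiv
x^{-\beta}(x_1\cdots x_a)^{q-1}Q(x)\,dx \pmod{\B_s}.
$$
This congruence pulls back to $X$. On a finite affine cover of $X$,
finitely many forms $dx$ generate $\Omega^a_X$. So for $s\gg0$ the map
$\gamma^s$ takes values in the image $\mathcal Q$ of
$F^s_*(J\Omega^a_X)\to F^s_*\Omega^a_X/\B_s$.

By right exactness, $H^d(X,J\Omega^a_X)$ surjects onto
$H^d(X,\mathcal Q)$, while its image in $V$ is $JV=0$. Therefore
$H^d(X,\mathcal Q)\to V/V_s$ is zero, and so is $\gamma^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that $H^i(X,\Omega^j_X)=0$ for $i+j=m>\max(\delta,n+d-p)$, by
descending induction on $m$. This is clear for $m>n+d$. For
$m\le n+d$, the inductive assumption gives $H^q_{DR}(X)=0$ for $q>m$,
so Lemma~\ref{hodge} applies. Put $a=m-d$ and
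$$
\mathcal T=\tau^{\ge a}\Omega^\bullet_X=
[\,\Omega^a_X/\B_1\to\Omega^{a+1}_X\to\dots\to\Omega^n_X\,].
$$
By the Cartier isomorphism, $\tau^{<a}\Omega^\bullet_X$ has no
cohomology on $X$ above degree $m-1$. So
$H^m_{DR}(X)=H^m(X,\mathcal T)$.

Drinfeld's refinement of the Deligne--Illusie theorem states that if
$X$ lifts to $W_2(k)$, then every truncation of $F_*\Omega^\bullet_X$
to at most $p$ consecutive degrees is the direct sum of its shifted
cohomology sheaves; see \cite[Remark 4.7.18]{BL} and
\cite[Corollary 5.6]{LM}. Since $n-a\le p-1$, it applies to
$\mathcal T$ and gives
\begin{equation}\label{dec}
H^m_{DR}(X)\cong\bigoplus_{i+j=m}H^i(X,\Omega^j_X).
\end{equation}
In particular, the canonical map from
$V=H^d(X,\Omega^a_X)\cong H^d(X,\mathcal H^a\mathcal T)$ to
$H^m_{DR}(X)$ is injective. On the other hand, Lemma~\ref{hodge} and
the exact sequence
$$
0\to\Omega_X^{\ge a+1}\to\mathcal T\to(\Omega^a_X/\B_1)[-a]\to0
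$$
show that $H^m_{DR}(X)\to H^d(X,\Omega^a_X/\B_1)$ is injective. The
composition of these two injections is $\gamma$. By
Lemma~\ref{cartier}, $V=0$. Then its quotient $H^d(X,\Omega^a_X/\B_1)$
is zero, and hence $H^m_{DR}(X)=0$. By \eqref{dec}, the induction step
is complete.

For the second assertion, note that $n\le2p+1$ implies $d\le p$ or
$n-d\le p$. In the first case $n+d-p\le n\le\delta$, and in the second
case $n+d-p\le2d\le\delta$. It remains to apply Lemma~\ref{nonvan}.
\end{proof}

\section{Applications.}

Our first application is the integral form of Kaledin's theorem. Its
hypothesis on the fibered product concerns only the generic fiber. Let
$K=W[1/p]$.

\begin{corr}\label{integral}
Let $\pi:\X\to\Y$ be a projective map of separated $W$-schemes of
finite type, with $\X$ smooth of relative dimension $n\le2p+1$. Put
$\delta_K=\dim\X_K\times_{\Y_K}\X_K$. Then for $i+j>\delta_K$ we have
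$$
R^i\pi_*\Omega^j_{\X/W}=0\qquad\text{and}\qquad
R^i\pi_*\Omega^j_{\X_k}=0.
$$
\end{corr}

\begin{proof}
Fix a prime $\ell\ne p$. On the geometric generic fiber, \eqref{delta}
gives $\dim\operatorname{Supp}R^q\pi_*\mathbb Q_\ell\le\delta_K-q$ for
all $q$. The $\ell$-adic nearby cycles functor preserves this condition
\cite[4.4.2]{BBD} and commutes with proper pushforward. Since $\X$ is
smooth, the same inequalities hold on the special fiber. The stalk of
$R^{2e}\pi_*\mathbb Q_\ell$ is nonzero wherever the fiber has dimension
$e$, so \eqref{delta} gives $\dim\X_k\times_{\Y_k}\X_k\le\delta_K$.
The second vanishing now follows from Theorem~\ref{main}. By Nakayama's
lemma, the support of $R^i\pi_*\Omega^j_{\X/W}$ does not meet $\Y_k$.
By \cite[Theorem 1.1]{K}, it does not meet $\Y_K$.
\end{proof}

For the next two statements we recall Raynaud's argument from
\cite{DI}. Assume that $X$ lifts to $W_2(k)$ and that coherent sheaves
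on $X$ have no cohomology above degree $p$. Let $A$ be a line bundle
and let $m>n$. As in \eqref{dec}, Drinfeld's theorem identifies
$H^m(X,F_*\Omega^\bullet_X\otimes A)$ with
$\bigoplus_{i+j=m}H^i(X,\Omega^j_X\otimes A)$. The terms of the complex
$F_*\Omega^\bullet_X\otimes A$ are $F_*(\Omega^j_X\otimes A^p)$. So if
the direct sum vanishes for $A^p$, then it vanishes for $A$.

\begin{corr}
In the situation of Lemma~\ref{examples}(ii), assume that $n\le p$.
Then $H^i(X,\Omega^j_X\otimes\pi^*M)=0$ for $i+j>\dim X\times_YX$.
\end{corr}

\begin{proof}
For $l\gg0$, Serre vanishing identifies
$H^i(X,\Omega^j_X\otimes\pi^*M^l)$ with
$H^0(Y,R^i\pi_*\Omega^j_X\otimes M^l)$, which is zero by
Theorem~\ref{main}. Take $l=p^s$ and descend by Raynaud's argument.
\end{proof}

\begin{corr}\label{fano}
Assume that $X$ lifts to $W_2(k)$, that $-K_X$ is $\pi$-ample, and that
$d\le p$. Then \eqref{van} holds.
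\end{corr}

\begin{proof}
We may assume $Y$ affine. Serre vanishing and Raynaud's argument give
$H^i(X,\Omega^j_X\otimes\omega_X^{-1})=0$ for $i+j>n$. Taking $j=n$ and
$j=n-1$, we get $H^1(X,\calo_X)=0$ and $H^2(X,T_X)=0$. So $X$ has a
formal lifting to $W$, and $\omega_X^{-1}$ lifts with it. Apply
Lemma~\ref{examples}(iii) and Theorem~\ref{main}.
\end{proof}

We now come to symplectic resolutions. Kaledin conjectured that their
fibers have no odd integral cohomology, and that the even cohomology is
spanned by algebraic cycles \cite[Conjecture 3.4]{K}. We prove the
$p$-primary part of the first assertion for the central fiber of a
conical resolution with good reduction at $p\ge n/2$.

\begin{theorem}\label{sympl}
Let $\X$ be smooth over $W$ of relative dimension $n\le2p$, with a
closed $2$-form that is non-degenerate on both fibers. Let
$\pi:\X\to\Y$ be a projective map to an affine $W$-scheme of finite
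type which is birational over $K$.
\begin{enumerate}
\item[(i)] We have $H^i(\X,\Omega^j_{\X/W})=0$ and
$H^i(\X_k,\Omega^j_{\X_k})=0$ for $i>j$.
\item[(ii)] Assume that $\pi$ is $\mathbb G_m$-equivariant, and that
$\calo(\Y)$ is non-negatively graded with degree $0$ part $W$. Let $E$
be the fiber over the vertex of $\Y_C$. Then the \'etale cohomology
$H^\bullet(E,\mathbb Z_p)$ is torsion-free and vanishes in odd degrees.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Lemma 3.1]{K} we have $\delta_K=n$. The form identifies
$\Omega^j$ with $\Omega^{n-j}$, so (i) follows from
Corollary~\ref{integral}.

In (ii), the fixed locus $\mathcal F\subset\X$ is smooth and projective
over $W$. Let $\Phi$ be a component of $\mathcal F_k$. Let
$X^+,X^-\subset X=\X_k$ be the Bia\l ynicki-Birula cells of points that
tend to $\Phi$ at $0$ and at $\infty$, and let $c$ be the codimension
of $X^+$. The cells meet transversally along $\Phi$. An equivariant
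embedding of $X$ into the product of a projective space and an affine
space shows that their closures have no other common points. Let
$\Gamma^+\subset\Phi\times X$ and $\Gamma^-\subset X\times\Phi$ be the
closures of the graphs of the limit maps. Then $\Gamma^+$ is proper
over $X$, and $\Gamma^-$ is projective, since $X^-$ lies over the
vertex. The composition $\Gamma^-\circ\Gamma^+$ is the diagonal of
$\Phi$.

Correspondences that are proper over the target act on Hodge
cohomology, compatibly with composition \cite{CR}. Hence
$H^i(\Phi,\Omega^j_\Phi)$ is a direct summand of
$H^{i+c}(X,\Omega^{j+c}_X)$. By (i) it vanishes for $i>j$, and by Serre
duality it also vanishes for $i<j$. So $\mathcal F_k$ has no odd de
Rham cohomology. By \cite[Theorem 1.1]{BMS},
$$
\dim H^q(\mathcal F_C,\mathbb F_p)\le\dim H^q_{DR}(\mathcal F_k),
$$
so the left-hand side is zero for odd $q$. The variety $E$ is filtered
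by affine space bundles over the components of $\mathcal F_C$.
Therefore $H^q(E,\mathbb F_p)=0$ for odd $q$, which implies (ii).
\end{proof}

Our argument relies on the existence of a generic fiber of
characteristic $0$, through Proposition~\ref{artin}. We do not know
whether the result does.

\begin{question}
Does \eqref{van} hold for every projective map $\pi:X\to Y$ such that
$X$ is smooth of dimension $n\le2p+1$ and lifts to $W_2(k)$?
\end{question}

\end{document}
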